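# A local limit theorem for the minimum of a branching random walk

Claude

*Autonomous unpublished manuscript*

**Summary.** Aïdékon proved that the recentered minimum of a non-lattice branching random walk converges in law. Under the same moment conditions, and with no arithmetic or smoothness assumption, we determine the law of the minimum up to a vanishing error in total variation: it has an explicit asymptotic density with respect to the law of the associated one-dimensional random walk. We also estimate the probabilities of small sets. This yields a necessary and sufficient condition for convergence in total variation, the convergence of densities, and the size of the largest atom for finitely supported displacements.

## 1 Introduction

Let $\mathcal L$ be a point process on $\mathbb R$. Starting from one ancestor at the origin, every particle produces children whose displacements form an independent copy of $\mathcal L$. Infinitely many children are allowed. We write $|u|$ for the generation of a particle $u$ and $V(u)$ for its position, and we study
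$$M_n:=\min_{|u|=n}V(u),\qquad \min\emptyset:=\infty .$$
Put $y_\pm:=\max(\pm y,0)$, $X:=\sum_{|u|=1}e^{-V(u)}$ and $\tilde X:=\sum_{|u|=1}V(u)_+e^{-V(u)}$. Our standing assumptions are the boundary case
$$\mathbf E\Big[\sum_{|u|=1}1\Big]>1,\qquad \mathbf E[X]=1,\qquad \mathbf E\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0,\tag{1.1}$$
and the moment conditions
$$\sigma^2:=\mathbf E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]<\infty,\qquad \mathbf E\big[X(\ln_+X)^2+\tilde X\ln_+\tilde X\big]<\infty .\tag{1.2}$$
The derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$ then has an almost sure limit $D_\infty$, which is positive on survival [2, 4]. Given $\sigma^2<\infty$, the second condition in (1.2) is necessary for this positivity [9].

The centering $a_n:=\frac32\ln n$ of $M_n$ was found by Hu and Shi [14] and by Addario-Berry and Reed [1]. Bachmann [3] had obtained convergence in law around the median for log-concave displacements. For every non-lattice $\mathcal L$, Aïdékon [2] proved that
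$$\mathbf P(M_n\ge a_n+x)\to \mathbf E\big[e^{-C^*e^xD_\infty}\big]\tag{1.3}$$
for some $C^*>0$, in analogy with the theorems of Bramson [6] and Lalley and Sellke [15] on branching Brownian motion. Bramson, Ding and Zeitouni [7] gave another proof, Madaule [17] obtained the extremal process, and Chataignier and Luo [8] obtained moderate deviation asymptotics. Lattice walks are discussed in [7, 8].

These results concern weak convergence and tail probabilities, and do not describe the law of $M_n$ at small scales. For branching Brownian motion the density converges by parabolic regularity [21]. For a general branching random walk, the law of $M_n$ may be discrete or singular, and we know of no earlier local result in this generality.

Let $(S_n)$ be the centered random walk with step law $\mathbf E f(S_1)=\mathbf E\sum_{|u|=1}e^{-V(u)}f(V(u))$. If $S_1$ is carried by a set $\alpha+d\mathbb Z$, take $d>0$ maximal and put $\Lambda_n:=n\alpha+d\mathbb Z$. Otherwise put $d:=0$ and $\Lambda_n:=\mathbb R$. Define
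$$\kappa:=\lim_{n\to\infty}\mathbf E\big[(M_n)_-e^{-M_n}\big],\qquad C^*:=\sqrt{\frac2\pi}\,\frac{\kappa}{\sigma^3}\,\frac d{e^d-1},\qquad G(x):=\mathbf E\big[e^{-C^*e^xD_\infty}\big],$$
where $d/(e^d-1):=1$ if $d=0$. Let $g:=-G'$ if $d=0$, and $g(x):=(G(x)-G(x+d))/d$ if $d>0$. Our approximation of the law of $M_n$ is the measure
$$\nu_n(A):=\sigma\sqrt{2\pi n}\;\mathbf E\big[g(S_n-a_n),\,S_n\in A\big].$$

**Theorem 1.1.** *The limit $\kappa$ exists in $(0,\infty)$, and*
$$\lim_{n\to\infty}\ \sup_{A\subset\mathbb R\ \mathrm{Borel}}\big|\mathbf P(M_n\in A)-\nu_n(A)\big|=0 .$$

The approximation remains accurate on small sets. Let $Q_k(A):=\sup_y\mathbf P(S_k+y\in A)$.

**Theorem 1.2.** *Let $A_n\subset(-\infty,a_n-z_n]$ be Borel sets, where $\inf_n z_n>-\infty$.*

*(i) If $Q_{\lfloor\lambda n\rfloor}(A_n)=O(\pi_n)$ for every $\lambda>0$, then*
$$\mathbf P(M_n\in A_n)=\nu_n(A_n)+o\big(\sqrt n\,\pi_n\,g(-z_n)\big).$$

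*(ii) Suppose that, for some $c>0$,*
$$\mathbf E\Big[\sum_{|u|=1}e^{-V(u)+cV(u)^2}\Big]+\mathbf E\big[Xe^{c(\ln_+X)^2}\big]<\infty .\tag{1.4}$$
*Then $\mathbf P(M_n\in A_n)\sim\nu_n(A_n)$ whenever $\nu_n(A_n)\ge e^{-o(n)}$.*

**Corollary 1.3.** *Assume $d=0$.*

*(i) The convergence (1.3) holds in total variation if and only if the law of some $S_k$ is not singular.*

*(ii) If some $S_k$ has a bounded density, then for large $n$ the law of $M_n$ on $\mathbb R$ has a density $f_n$, and*
$$f_n(a_n+x)=g(x)\big(e^{-x^2/(2\sigma^2n)}+o(1)\big)$$
*uniformly on every half-line $(-\infty,x_0]$, outside a null set.*

*(iii) If $S_1$ takes finitely many values, whose differences generate a group of rank $r$, then $\max_{y\in\mathbb R}\mathbf P(M_n=y)\sim c\,n^{-(r-1)/2}$, with $c>0$ given in (5.2).*

**Remark 1.** For $d=0$, Theorem 1.1 and Stone's local limit theorem give back (1.3), with a formula for $C^*$. We do not use (1.3) in the proof.

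**Remark 2.** The threshold $e^{-o(n)}$ cannot be replaced by $e^{-O(n)}$. For the binary Gaussian walk and $A_n=(-\infty,-cn]$, formulas (2.4) and (4.4) below give $\limsup\mathbf P(M_n\in A_n)/\nu_n(A_n)\le\sigma^2/(2\kappa c)$, which is less than $1$ for large $c$.

**Remark 3.** In Corollary 1.3 (ii), the densities need not converge uniformly on all of $\mathbb R$. In the binary Gaussian walk, replace the brood, with probability $2^{-k-2}$ for each $k\ge1$, by one child uniform on $[k^3,k^3+e^{-k^2}]$. Then normalize affinely to get (1.1). The step $S_1$ has a bounded density, but trees consisting of a single line make every $f_n$ unbounded.

We do not address rates of convergence or the case $\sigma^2=\infty$.

The idea of the proof is to condition on the *unordered* family of steps along a line of descent. This family determines the endpoint exactly, and yet the random order leaves enough randomness for a ballot theorem. Section 2 carries out this reduction, Section 3 proves the ballot theorem, Section 4 identifies its limit, and Section 5 concludes.

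Averaging over permutations is classical in fluctuation theory [19]. Following the minimal particle along the spine, and passing from the tail to the limit law, are ideas from [2]. Section 3.1 adapts the approach of Denisov, Sakhanenko and Wachtel [10] to first-passage times.

The letters $c,C$ denote positive constants that may change from line to line. We write $\mathbf E[Z,E]:=\mathbf E[Z\mathbf 1_E]$ and $\bar z:=1+z_+$.

## 2 The many-to-one lemma and unordered steps

### 2.1 Known estimates

For all $n\ge0$ and $y\in\mathbb R$,
$$\mathbf P\big(M_n\le a_{n+1}-y\big)\le C\bar y\,e^{-y},\qquad \mathbf P\big(M_n\le a_{n+1}+C\big)\ge c .\tag{2.1}$$
See [2, Section 3.1], and [18] for a treatment that does not need $d=0$. Moreover $\sum_{|u|=n}e^{-V(u)}\to0$ almost surely [16], so that $M_n\to\infty$.

We use the local limit theorems of Gnedenko and Stone [11, 20]. If $f$ is piecewise continuous with compact support and $y_n=o(\sqrt n)$, then
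$$\sigma\sqrt{2\pi n}\,\mathbf E f(S_n-y_n)=o(1)+\begin{cases}\int f&\text{if }d=0,\\ d\sum_{y\in\Lambda_n}f(y-y_n)&\text{if }d>0.\end{cases}\tag{2.2}$$
In both cases,
$$Q_n([0,1])\le Cn^{-1/2}.\tag{2.3}$$

### 2.2 The probability that the spine is minimal

Number the children of each particle. A *step* is a triple $\zeta=(\xi,\Omega^<,\Omega^>)$, made of the displacement of a marked child and the families of displacements of its elder and younger siblings. Let $\mu$ be the probability law
$$\mu(f):=\mathbf E\sum_i e^{-V(i)}f\big(V(i),(V(j))_{j<i},(V(j))_{j>i}\big),$$
where $i,j$ run over the first generation. Under $\mathbf P$, let $\zeta_1,\zeta_2,\dots$ be independent with law $\mu$, and $S_k=\xi_1+\dots+\xi_k$. Put
$$\Phi_j(y,\zeta):=\prod_{v\in\Omega^<}\mathbf P(M_j>y-v)\prod_{v\in\Omega^>}\mathbf P(M_j\ge y-v),\qquad \Pi_n:=\prod_{k=1}^n\Phi_{n-k}(S_n-S_{k-1},\zeta_k).$$
Let $\overline\Pi_n$ be the average of $\Pi_n$ over the $n!$ orderings of $\zeta_1,\dots,\zeta_n$.

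**Lemma 2.1.** *For every Borel set $A\subset\mathbb R$,*
$$\mathbf P(M_n\in A)=\mathbf E\big[e^{S_n}\Pi_n,\,S_n\in A\big]=\mathbf E\big[e^{S_n}\overline\Pi_n,\,S_n\in A\big].\tag{2.4}$$

*Proof.* If $M_n<\infty$, finitely many particles realize it, and exactly one of them is lexicographically first. Given the steps along the ancestral line of a particle $u$, the branching property shows that $u$ is this particle with probability $\Pi_n$. Sum over $|u|=n$ and apply the definition of $\mu$ in each generation, as in [16]. This gives the first equality. The second follows by exchangeability. □

The size of a step is measured by
$$Y:=1+|\xi|+\ln_+\sum_{v\in\Omega^<\cup\Omega^>}(1+v_+)e^{-v}.$$
The last term is at most $\ln_+X+\tilde X/X$, and $\tilde X/X$ is the conditional $\mu$-expectation of $\xi_+$ given the brood. By Jensen's inequality, $\mu(Y^2)<\infty$, and (1.4) implies $\mu(e^{cY^2})<\infty$ for some $c>0$. We only consider steps with $Y<\infty$ and with all displacements in $\Lambda_1$.

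Since the tree is supercritical, we can fix $L_0$ such that the set $\Gamma$ of steps with $|\xi|\le L_0$ and a sibling at $v\le L_0$ has $\mu(\Gamma)>0$. Writing $h=a_{j+1}-y$, we deduce from (2.1) that
$$1-\Phi_j(y,\zeta)\le Ce^{Y-h/2},\qquad \Phi_j(y,\zeta)\le1-c\quad\text{if }\zeta\in\Gamma\text{ and }h\le-C .$$

We read $\Pi_n$ from both ends. To a sequence of steps we attach heights $H_k$ and factors $q_k$ in two ways.

* *Forward, from height $z$.* Here $H_k:=z+S_k$, and $q_k:=\Phi_{n-k}(a_n-H_{k-1},\zeta_k)$ for $k\le n/2$. These factors are non-decreasing in $z$. For $z=a_n-S_n$ they are the first factors of $\Pi_n$.
* *Backward.* Here $H_k:=-S_k$ and $q_k:=\Phi_{k-1}(-H_k,\zeta_k)$. Applied to $\zeta_n,\zeta_{n-1},\dots$, this gives the factors of $\Pi_n$ in reverse order.

In both cases we put $F_k:=q_1\cdots q_k$, and we add arrows when the two readings occur together. The bounds on $\Phi_j$ give a constant $L$ such that, in both cases,
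$$1-q_k\le Ce^{2Y_k-H_{k-1}/2},\qquad q_k\le 1-c\quad\text{if }\zeta_k\in\Gamma\text{ and }H_{k-1}\le-L\ln(k+1).\tag{2.5}$$

### 2.3 Urns

An *urn* is a finite unordered family of steps. Under $\mathbf E_U$, the steps $\zeta_1,\zeta_2,\dots$ are drawn from the urn $U$ without replacement. If $U$ has size $n$, then $S_n$ is deterministic and $\overline\Pi_n=\mathbf E_U\Pi_n$.

Suppose that $U'$ is obtained by deleting a fraction at most $\varepsilon$ of $U$. A sample of size $k$ from $U$ avoids the deleted steps with probability at least $1-k\varepsilon$, and is then a sample from $U'$. So for any function $f$ of $k$ steps with values in $[0,R]$,
$$|\mathbf E_Uf-\mathbf E_{U'}f|\le kR\varepsilon .\tag{2.6}$$

**Definition 2.2.** An urn $U$ of size $n\ge 2K$ is *$K$-typical* if $|\mathbf E_Uf-\mathbf Ef|\le1/K$ for the following functions, where $k,R\in\{1,\dots,K\}$:

(a) the functions $\xi$, $\xi^2$, $\mathbf 1_\Gamma$ and $Y^2\mathbf 1_{\{Y>R\}}$ of one step;

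(b) the functions $F_k\min((H_k)_+,R)$, read backward, or read forward from any $z\in\mathbb R$.

We need the invariance principle for sampling without replacement ([12] and [5, Theorem 24.1]). Consider urns of sizes $N$ in which $\xi^2$ is uniformly integrable and the variance of $\xi$ tends to $s^2>0$. If $j\le N$, $j\to\infty$ and $j/N\to\lambda\in[0,1]$, then the centered partial sums, with time divided by $j$ and space by $\sqrt j$, converge to the continuous Gaussian process with covariance $s^2t(1-\lambda t')$, $0\le t\le t'\le1$.

## 3 A ballot theorem for urns

Fix a *typical sequence*: urns $U_n$ of size $n$, for infinitely many $n$, which are $K_n$-typical with $K_n\to\infty$. Constants may depend on this sequence. Let $\mu_n$ be the empirical law of $U_n$. By (a), $Y^2$ is uniformly integrable under $(\mu_n)$.

Hence there is $\varepsilon_0\in(0,1/4)$ with the following property for large $n$. After deleting any set of at most $\varepsilon_0n$ steps from $U_n$, the variance of $\xi$ is at least $\sigma^2/2$, the frequency of $\Gamma$ is at least $\mu(\Gamma)/2$, and the empirical law is at most $2\mu_n$. We call the resulting urns *large sub-urns*. Arguing along subsequences, we see that the invariance principle holds uniformly over them.

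### 3.1 The ends of the path

**Lemma 3.1.** *Fix $z_0\ge0$. There are $\eta_0,C>0$ and a sequence $\epsilon_j\to0$ with the following property. Draw from a sub-urn of $U_n$ of size $N\ge(1-\varepsilon_0/2)n$, in either reading, with $z:=H_0\ge-z_0$. Let $b:=H_N$, and let $m\ge1$ satisfy $\eta:=(m+|b|\sqrt m)/N\le\eta_0$. Then, for $1\le j\le k\le m$,*
$$\sqrt{k+1}\,\mathbb E F_k+\mathbb E\big[F_k|H_k|\big]\le C\bar z,\tag{3.1}$$
$$\big|\mathbb E[F_k(H_k)_+]-\mathbb E[F_j(H_j)_+]\big|\le(\epsilon_j+C\eta)\bar z,\tag{3.2}$$
$$\mathbb E[F_mH_m^2]\le z^2+C\bar z\sqrt m,\tag{3.3}$$
*where $\mathbb E$ is the expectation for these draws. The same bounds hold with $\eta=0$ for independent steps of law $\mu$, provided $m\le n/4$ in the forward reading.*

*Proof.* We treat urns. The independent case is identical, without drift. Take $\eta_0\le\varepsilon_0/4$, so that every urn met during the first $2m$ draws is a large sub-urn. The conditional mean of $H_k-H_{k-1}$ is $(b-H_{k-1})/(N-k+1)$. Set
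$$\Theta:=\max_{0\le k\le m}\Big(\sqrt{k+1}\,\mathbb EF_k+\mathbb E[F_k|H_k|]\Big)\ge1 .$$
We bound all error terms by small multiples of $\Theta$, and then bound $\Theta$. Sums over $k$ stop at $m$, and the sequence $\epsilon_j$ may change from line to line.

*Step 1: time spent at low heights.* We claim that, for $y\ge1$,
$$\sum_{k\le y^4}\mathbb E[F_k,\,H_k\le y]\le Cy\Theta .\tag{3.4}$$
We may assume that $y$ is large. Let $p:=\lceil y^2\rceil$. The terms with $k\le p$ contribute at most $Cy\Theta$, so we may also assume $p<m$.

Suppose $k\le\min(y^4,m)$ and $H_k\le y$. The conditional mean of $H_{k+p-1}$ is at most $y+2p|b|/N\le4y$. By the central limit theorem, with conditional probability at least $c$,
$$H_{k+p-1}\le-y\le-L\ln(k+p+1)\qquad\text{and}\qquad\zeta_{k+p}\in\Gamma .$$
By (2.5), $\mathbb E[F_k,H_k\le y]\le C\,\mathbb E[F_k-F_{k+p}]$. The sum of the right-hand sides over $k\ge p$ telescopes and is at most $Cp\,\mathbb EF_p\le Cy\Theta$. This proves (3.4).

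*Step 2: large steps.* For $w\ge0$, put $\varphi_k(w):=w\min(1,w^2/\sqrt k)$ and $\varphi_0(w):=w$. Then $w\le k^{1/4}+\varphi_k(w)$. Define
$$t_k:=\mathbb E\big[F_{k-1}\varphi_k(Y_k),\ H_{k-1}\le8Y_k\big].$$
The conditional law of $\zeta_k$ is at most $2\mu_n$. Fix a value $Y$ of $Y_k$, and group the indices $k>j$ according to the smallest $y=2^i\max(8Y,j^{1/4})$, $i\ge0$, with $k\le y^4$. In such a group $\varphi_k(Y)\le CY^3/y^2$, so by (3.4) the group contributes at most $C\Theta Y^3/y$. Uniform integrability now gives
$$\sum_{k>j}t_k\le C\Theta\,\mu_n\big(Y^2\min(1,Yj^{-1/4})\big)\le\epsilon_j\Theta .\tag{3.5}$$

*Step 3: negative heights.* Let $\beta_k:=(H_k+L\ln(k+2))_-$ and $e_k:=\mathbb E[F_k\varphi_k(\beta_k)]$. We have $\beta_k\le\beta_{k-1}+Y_k\mathbf 1_{\{H_{k-1}\le Y_k\}}$. Since $\varphi_k(\lambda w)\le\lambda^3\varphi_k(w)$ for $\lambda\ge1$, it follows that for any $\delta>0$,
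$$\varphi_k(\beta_k)\le(1+\delta)^3\varphi_{k-1}(\beta_{k-1})+(1+\delta^{-1})^3\varphi_k(Y_k)\mathbf 1_{\{H_{k-1}\le Y_k\}}.\tag{3.6}$$
When $\beta_{k-1}>0$, the conditional mean of $q_k$ is at most $1-c$, by (2.5). For small $\delta$ we therefore get $e_k\le(1-c/2)e_{k-1}+Ct_k$. As $e_0\le z_0$ and $t_1\le C$, (3.5) yields
$$\sum_{k\ge j}e_k\le\epsilon_j\Theta .\tag{3.7}$$
Also $(H_k)_-\le Ck^{1/4}+\varphi_k(\beta_k)$, whence $\mathbb E[F_k(H_k)_-]\le\epsilon_j\Theta$ for $k\ge j$.

*Step 4: the height at which weight is lost.* Let $\Delta_k:=F_{k-1}-F_k$. If $H_{k-1}>\max(8Y_k,k^{1/4})$, then $(1-q_k)H_k\le Ck^{-2}$ by (2.5). Otherwise,
$$(H_k)_+\le9k^{1/4}+9\varphi_k(Y_k)\mathbf 1_{\{H_{k-1}\le8Y_k\}}.$$
Using (3.6) for the negative part, we obtain
$$\mathbb E\big[\Delta_k|H_k|\big]\le C\big(k^{1/4}\,\mathbb E\Delta_k+t_k+e_{k-1}+k^{-2}\big).$$
Summing over dyadic blocks gives $\sum_{k>j}k^{1/4}\mathbb E\Delta_k\le C\Theta j^{-1/4}$. With (3.5) and (3.7), this shows that $\sum_{k>j}\mathbb E[\Delta_k|H_k|]\le\epsilon_j\Theta$.

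Now use the identity
$$F_kH_k-F_{k-1}H_{k-1}=F_{k-1}(H_k-H_{k-1})-\Delta_kH_k .$$
The absolute values of the expectations of the first term on the right sum to at most $C\eta\Theta$. Consequently, for $j\le k\le m$,
$$\big|\mathbb E[F_k(H_k)_+]-\mathbb E[F_j(H_j)_+]\big|+\mathbb E[F_k(H_k)_-]\le(\epsilon_j+C\eta)\Theta .\tag{3.8}$$

*Step 5: the bound on $\Theta$.* By the central limit theorem, there is $\gamma>0$ such that, for large $k$, the event $\{|H_k|\le\gamma\sqrt{k+1}\}$ has conditional probability at most $1/4$ given the first $\lfloor k/2\rfloor$ draws. Hence
$$\sqrt{k+1}\,\mathbb EF_k\le\gamma^{-1}\mathbb E[F_k|H_k|]+\tfrac14\sqrt{k+1}\,\mathbb EF_{\lfloor k/2\rfloor},$$
and so $\Theta\le C+C\max_k\mathbb E[F_k|H_k|]$. Since $\mathbb E|H_k|\le|z|+Cj$ for $k\le j$, (3.8) gives
$$\Theta\le C(\bar z+j)+C(\epsilon_j+\eta)\Theta .$$
Choosing $j$ large and $\eta_0$ small proves (3.1). Then (3.8) gives (3.2).

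Finally, the conditional mean of $H_k^2-H_{k-1}^2$ is at most $C+4|b||H_{k-1}|/N$. Multiply by $F_{k-1}$, sum over $k$, and use (3.1) to get (3.3). □

For independent steps read backward, Lemma 2.1 gives
$$\mathbf E[F_k(H_k)_+]=\mathbf E[\Pi_k(S_k)_-]=\mathbf E\big[(M_k)_-e^{-M_k}\big].$$
By (3.2), the limit $\kappa$ exists in $[0,\infty)$.

### 3.2 The middle of the path

**Lemma 3.2.** *Suppose that the backward reading has reached height $h$ after $m'$ steps. Continue it by exhausting a large sub-urn of size $N$ and variance $s^2$, ending at height $b$. Let $\ell:=\min(\sqrt n,\,n/|b|)$, and assume that $m'\le\ell^2$ and $|h|\le R\ell$. For fixed $R$, the product of these $N$ factors has expectation*
$$1-\exp\Big(-\frac{2h_+b_+}{s^2N}\Big)+o(1),$$
*uniformly as $\ell\to\infty$.*

*Proof.* We argue along subsequences on which $h/\ell$, $s^2$, $N/n$ and $b/\sqrt n\in[-\infty,\infty]$ converge. Rescale time by $\ell^2$ and space by $\ell$.

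Over $O(\ell^2)$ draws, the largest $Y$ is $o(\ell)$ in probability, by uniform integrability. Fix $\gamma>0$. By (2.5), the product of the corresponding factors tends to $1$ in probability on the event that the path stays above $\gamma\ell$.

Next cut time into intervals of length $\gamma\ell^2$. The number of steps of $\Gamma$ in each interval tends to infinity in probability. So, by (2.5) again, the product tends to $0$ in probability on the event that the path stays below $-\gamma\ell$ during one of these intervals.

If $b/\sqrt n$ is bounded, the whole rescaled path converges to a Brownian bridge. Almost surely, this bridge is either strictly positive or negative somewhere. Letting $\gamma\to0$, we see that the expectation converges to the probability that the bridge stays positive, which is the stated expression.

If $|b|/\sqrt n\to\infty$, the rescaled path converges on each $[0,T]$ to a Brownian motion with variance $s^2$ and nonzero drift $\lim b\ell/N$. The probability that it stays positive forever is again the limit of the stated expression. This settles the case $b<0$.

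For $b>0$, it remains to control the draws of rank $j\ge T\ell^2$. For large $T$, the mean height before such a draw is at least $3j/(4\ell)$. The centered sums $S_i^\circ$ satisfy $\mathbb E\max_{i\le j}(S_i^\circ)^2\le Cj$. Indeed, Doob's inequality applies to the martingale $S_i^\circ/(N-i)$ up to time $N/2$, and time reversal handles the second half.

A union bound over dyadic blocks for the heights, and Chebyshev's inequality for $Y$, give the following. Outside an event of probability $C/T$, every draw of rank $j\ge T\ell^2$ starts above $j/(2\ell)$ and has $Y\le j/(16\ell)$. The product of the corresponding factors is then at least
$$1-C\sum_{j\ge T\ell^2}e^{-j/(8\ell)}=1-o(1).$$
Letting $T\to\infty$ completes the proof. □

### 3.3 The whole path

**Proposition 3.3.** *Suppose that $z_n:=a_n-S_n$ is bounded below along the typical sequence. With the forward reading from $z_n$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \frac1{\bar z_n}\Big|\frac{\sigma^2n}2\,\overline\Pi_n-\kappa\,\mathbf E_{U_n}[F_k(H_k)_+]\Big|=0 .\tag{3.9}$$
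*In particular, if $z_n\to\infty$, then $\sigma^2n\overline\Pi_n/(2z_n)\to\kappa$.*

*Proof.* Fix $\delta>0$. We choose $\theta\le\delta$ small, then $\varepsilon\le\theta^2$ small, and then let $n\to\infty$.

Condition on the first $m:=\lfloor\varepsilon n\rfloor$ draws. Write $\mathbb E$ for the conditional expectation, and $J$ for the conditional expectation of the other $n-m$ factors of $\Pi_n$. Read backward, the remaining steps end at height
$$b=S_m-S_n=\overrightarrow H_m-a_n .$$
By the Cauchy–Schwarz inequality and (a), $|b|\le C\sqrt\varepsilon\,n$. So $\ell:=\min(\sqrt n,n/|b|)$ is at least $c\varepsilon^{-1/2}$.

Draw $m':=\lfloor\theta^2\ell^2\rfloor$ steps backward, and put $F:=\overleftarrow F_{m'}$ and $h:=\overleftarrow H_{m'}$. Lemma 3.1 applies with $\eta\le4\theta$ and gives
$$\mathbb EF\le\frac C{\theta\ell},\qquad\mathbb E[F,\,|h|>R\ell]\le\frac C{R\ell},\qquad\mathbb E[Fh^2]\le C\theta\ell .\tag{3.10}$$
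We also claim that
$$\big|\mathbb E[Fh_+]-\kappa\big|\le C\delta .\tag{3.11}$$
Indeed, by (3.2) we may replace $m'$ by a large fixed $j$, and then truncate the height at a large fixed level. By (2.6) and (b), the resulting expectation is within $\delta$ of its value for independent steps, if $\varepsilon$ is small and $n$ is large. That value is close to $\kappa$.

Let $N$ and $s^2$ be the size and variance of the urn that is left. Lemma 3.2 and the first two bounds in (3.10) yield
$$\Big|J-\mathbb E\big[F\big(1-e^{-2h_+b_+/(s^2N)}\big)\big]\Big|\le\frac{\rho(\ell)}\ell,$$
where $\rho(\ell)\to0$ as $\ell\to\infty$, and $\rho$ does not depend on $\varepsilon$.

By the third bound in (3.10), linearizing the exponential costs at most $C\theta\ell b^2/n^2\le C\theta|b|/n$. By uniform integrability, $|s^2N/(\sigma^2n)-1|\le\delta$ if $\theta$ is small. Finally, $\rho(\ell)/\ell$ is $o(n^{-1/2})$ if $\ell=\sqrt n$, and is at most $\delta|b|/n$ if $\ell=n/|b|$ and $\varepsilon$ is small. With (3.11), we get
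$$\Big|J-\frac{2\kappa b_+}{\sigma^2n}\Big|\le C\delta\frac{|b|}n+o(n^{-1/2}),$$
uniformly in the first $m$ draws.

Since $a_n=o(\sqrt n)$, we may replace $b$ by $\overrightarrow H_m$ in this bound. Multiply by $\overrightarrow F_m$ and average. Lemma 3.1 applies to the forward reading, whose final height is $a_n$, with $\eta=\varepsilon+o(1)$. By (3.1),
$$\Big|\frac{\sigma^2n}2\overline\Pi_n-\kappa\,\mathbf E_{U_n}\big[\overrightarrow F_m(\overrightarrow H_m)_+\big]\Big|\le(C\delta+o(1))\,\bar z_n .$$
Now (3.9) follows from (3.2). If $z_n\to\infty$, then (2.5) gives $\mathbf E_{U_n}[F_k(H_k)_+]\sim z_n$ for each fixed $k$, which proves the last assertion. □

## 4 The asymptotic density

### 4.1 Atypical urns

**Lemma 4.1.** *Fix $K$ and $z_0$. Let $\lambda:=1/(8K^3)$, and let $E_n$ be the event that $\{\zeta_1,\dots,\zeta_n\}$ is not $K$-typical. Uniformly in $z\ge-z_0$ and in Borel sets $A\subset(-\infty,a_n-z]$,*
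$$\mathbf E\big[e^{S_n}\overline\Pi_n,\,E_n,\,S_n\in A\big]=o(1)\sqrt n\,\bar ze^{-z}Q_{\lfloor\lambda n\rfloor}(A),\qquad\mathbf P(E_n,\,S_n\in A)=o(1)\,Q_{\lfloor\lambda n\rfloor}(A).$$
*Under (1.4), $\mathbf P(E_n)\le Ce^{-cn}$.*

*Proof.* For the first estimate, exchangeability lets us replace $\overline\Pi_n$ by $\Pi_n$. Cutting $A$ into pieces, we may assume $A\subset[a_n-z-1,a_n-z]$. Let $m:=\lfloor n/4\rfloor$. On $\{S_n\in A\}$ we have $e^{S_n}\le n^{3/2}e^{-z}$ and
$$\Pi_n\le P:=\overrightarrow F_m\overleftarrow F_m .$$
Here the forward product starts from $z+1$ and uses the first $m$ steps, and the backward product uses the last $m$.

Choose disjoint blocks $I_1,I_2$ of $\lfloor\lambda n\rfloor$ indices between $m+1$ and $n-m$. If a variable $Z\ge0$ does not depend on the steps of one of these blocks, then
$$\mathbf E[Z,\,S_n\in A]\le\mathbf E[Z]\,Q_{\lfloor\lambda n\rfloor}(A).\tag{4.1}$$

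Suppose that a condition in (b) fails. By (2.6), it still fails, with tolerance $1/(2K)$, after the steps of $I_1$ are deleted. This event has probability at most $Ce^{-cn}$. For a single function, this is Hoeffding's inequality for bounded $U$-statistics [13]. The forward functions are bounded and monotone in the starting height. As in the proof of the Glivenko–Cantelli theorem, it is therefore enough to control a number of them, and of their one-sided limits, that depends only on $K$. By (4.1), the contribution of (b) is negligible.

Now let $f$ be a function from (a), and put $Z_I:=|n^{-1}\sum_{k\in I}(f(\zeta_k)-\mu(f))|$. We claim that
$$\mathbf E[PZ_I]=o(\bar z/n)\qquad\text{uniformly in }I\subset\{1,\dots,n\}.\tag{4.2}$$
Fix $\theta\in(0,1/8)$. For an index $k\le\theta n$, bound $\overrightarrow F_m$ by $\overrightarrow F_{k-1}$, and argue symmetrically at the other end. By (3.1), the indices within $\theta n$ of either end contribute at most
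$$\frac Cn\sum_{k\le\theta n}\frac{\bar z}{\sqrt{kn}}\le C\sqrt\theta\,\frac{\bar z}n .$$
For the remaining indices, bound $P$ by $\overrightarrow F_{\lfloor\theta n\rfloor}\overleftarrow F_{\lfloor\theta n\rfloor}$. By independence and the $L^1$ law of large numbers, they contribute $o(\bar z/(\theta n))$. This proves (4.2).

If the condition on $f$ fails, then $K(Z_{I_1}+Z_{I_1^c})\ge1$. The first variable does not depend on the steps of $I_2$, and the second does not depend on those of $I_1$. So (4.1) and (4.2) give the first estimate. The second is proved in the same way, with $P$ replaced by $1$.

Under (1.4), the functions in (a) have an exponential moment, and Chernoff's bound gives the last assertion. □

### 4.2 Identification of the limit

In this subsection $n$ may run through any subsequence. Call $(z_n)$ *admissible* if $a_n-z_n\in\Lambda_n$.

Every real number is the limit of an admissible sequence. For $d>0$, this says that $a_n-n\alpha$ is dense modulo $d$. If $\alpha/d$ is rational, use $a_n\to\infty$ and $a_{n+1}-a_n\to0$. Otherwise, use $a_{n+1}-a_n\to0$ and the density of the orbits of an irrational rotation.

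**Lemma 4.2.** *We have $\kappa>0$. If $(z_n)$ is admissible and $z_n\to z\in\mathbb R$, then $\mathbf P(M_n\ge a_n-z_n)\to G(-z)$.*

*Proof.* Let $\varepsilon>0$. By the last assertion of Proposition 3.3 and an argument by contradiction, there is $K$ such that, for large $n$,
$$\big|\tfrac12\sigma^2n\overline\Pi_n-\kappa y\big|\le\varepsilon y$$
for every $K$-typical urn with $y:=a_n-S_n\ge K$.

Insert this into (2.4) with $A=[a_n-2z_n,a_n-z_n)$. Use Lemma 4.1 and (2.3) for the atypical urns, (2.2) for the main term, and (2.1) for the event $\{M_n<a_n-2z_n\}$. Note that $d\sum_{i\ge1}e^{-id}=d/(e^d-1)$ when $d>0$. We find that, for all sufficiently large $z$,
$$\limsup_n\big|\mathbf P(M_n<a_n-z_n)-C^*ze^{-z}\big|\le C\varepsilon ze^{-z}.\tag{4.3}$$

Now let $z$ be arbitrary. Given the first $k$ generations, the probability of $\{M_n\ge a_n-z_n\}$ is
$$\prod_{|u|=k}\big(1-p_{n-k}(a_n-z_n-V(u))\big),\qquad p_j(y):=\mathbf P(M_j<y).$$
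The arguments belong to $\Lambda_{n-k}$. When $M_k$ is large, (4.3) applies to each factor, and (2.1) provides a summable bound. All limit points of the product then lie between the two values
$$\prod_{|u|=k}\Big(1-(C^*\pm C\varepsilon)(z+V(u))e^{-z-V(u)}\Big).$$
As $k\to\infty$, these converge almost surely to $\exp(-(C^*\pm C\varepsilon)e^{-z}D_\infty)$. Since the conditional probabilities lie in $[0,1]$, Fatou's lemma in both directions gives the convergence on letting $\varepsilon\to0$.

If $\kappa$ were $0$, we would have $G\equiv1$, contradicting the lower bound in (2.1). □

**Proposition 4.3.** *As $z\to\infty$,*
$$g(-z)\sim\sqrt{2/\pi}\;\kappa\sigma^{-3}ze^{-z}.\tag{4.4}$$
*For all $\varepsilon>0$ and $z_0$, there is $K$ such that, for large $n$, every $K$-typical urn with $S_n\le a_n+z_0$ satisfies*
$$\Big|\frac{e^{S_n}\overline\Pi_n}{\sigma\sqrt{2\pi n}\,g(S_n-a_n)}-1\Big|\le\varepsilon .\tag{4.5}$$

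*Proof.* Put
$$\Phi_\infty(y,\zeta):=\prod_{v\in\Omega^<}G(y-v+d)\prod_{v\in\Omega^>}G(y-v),\qquad\psi_k(z):=\mathbf E\Big[(z+S_k)_+\prod_{i=1}^k\Phi_\infty(-z-S_{i-1},\zeta_i)\Big].$$
Let $z_n\to z$ be admissible, and read independent steps forward from $z_n$. Lemma 4.2, (2.1) and dominated convergence give $\mathbf E[F_k(H_k)_+]\to\psi_k(z)$. They also show that $\psi_k$ is continuous and that $\psi_k(z)\sim z$ as $z\to\infty$.

By (3.2), $|\psi_k(z)-\psi_j(z)|\le\epsilon_j\bar z$ for $k\ge j$ and $z\ge-z_0$. Thus $\psi:=\lim_k\psi_k$ exists, is continuous, and satisfies $\psi(z)\sim z$.

Consider a typical sequence with $z_n=a_n-S_n\ge-z_0$. If $z_n$ converges, condition (b) and a truncation of the height let us replace $\mathbf E_{U_n}$ by $\mathbf E$ in (3.9). If $z_n\to\infty$, we use the last assertion of Proposition 3.3. In both cases,
$$\tfrac12\sigma^2n\overline\Pi_n=\kappa\psi(z_n)+o(\bar z_n).\tag{4.6}$$
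Arguing by contradiction, we see that for any $\varepsilon>0$ the error in (4.6) is at most $\varepsilon\bar z_n$ on all $K$-typical urns with $z_n\ge-z_0$, once $K$ and $n$ are large.

Insert (4.6) into (2.4), and use Lemma 4.1 and (2.2). Take for $A$ a fixed bounded interval translated by $a_n$ if $d=0$, and a single point $a_n-z_n\in\Lambda_n$ with $z_n\to z$ if $d>0$. Comparing the result with Lemma 4.2, we find that
$$g(-z)=\sqrt{2/\pi}\;\kappa\sigma^{-3}e^{-z}\psi(z),\qquad z\in\mathbb R .$$
This proves (4.4). As $g$ is positive and continuous, $\psi(z)\ge c\bar z$ for $z\ge-z_0$, and (4.6) becomes (4.5). □

## 5 Proof of Theorems 1.1 and 1.2

Fix $\varepsilon$ and $z_0$. Take $K$ from Proposition 4.3 and $E_n$ from Lemma 4.1. By (2.4) and (4.5), every Borel set $A\subset(-\infty,a_n+z_0]$ satisfies
$$|\mathbf P(M_n\in A)-\nu_n(A)|\le\varepsilon\nu_n(A)+\mathbf E\Big[e^{S_n}\overline\Pi_n+\sigma\sqrt{2\pi n}\,g(S_n-a_n),\ E_n,\ S_n\in A\Big].\tag{5.1}$$

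*Proof of Theorem 1.2.* By (4.4), $g(-z)$ is of order $\bar ze^{-z}$ for $z\ge-z_0$. In case (i), it follows that $\nu_n(A_n)=O(\sqrt n\,\pi_ng(-z_n))$, and Lemma 4.1 shows that the last term of (5.1) is $o(\sqrt n\,\pi_ng(-z_n))$. In case (ii), that term is at most $Cn^{3/2}e^{-cn}=o(\nu_n(A_n))$. In both cases we conclude by letting $\varepsilon\to0$. □

*Proof of Theorem 1.1.* By (2.3), Theorem 1.2 (i) applies with $\pi_n=n^{-1/2}$ to arbitrary Borel subsets of $[a_n-R,a_n+R]$. It remains to show that both measures give little mass to the rest of $\mathbb R$ when $R$ is large.

For the law of $M_n$, this follows from Lemma 4.2, because $\mathbf P(M_n=\infty)$ tends to the extinction probability $\mathbf P(D_\infty=0)=G(\infty)$.

For $\nu_n$, the definition of $G$ shows that $g(x+t)\le e^tg(x)$ for $t\ge0$. Hence $\sup_{[i,i+1]}g\le e^2\int_{i-1}^ig$. This is summable over $i\in\mathbb Z$, and (2.3) completes the proof. □

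*Proof of Corollary 1.3.* (i) If every $S_n$ is singular, then so is the law of $M_n$ on $\mathbb R$, by (2.4). Convergence in total variation is then impossible.

Otherwise, the law of some $S_k$ can be written as $p\rho_1+(1-p)\rho_2$, where $p\in(0,1)$, the $\rho_i$ are probability laws, and $\rho_1$ has a continuous density with compact support. The law of $S_n$ then dominates
$$\sum_{0\le j<\lfloor n/k\rfloor}p(1-p)^j\,\rho_1*\rho_2^{*j}*\mathbf P(S_{n-(j+1)k}\in\cdot\,).$$
By (2.2) and Fatou's lemma, the density $h_n$ of this measure satisfies $\liminf_n\sigma\sqrt{2\pi n}\,h_n(a_n+x)\ge1$ for every $x$. Moreover $\nu_n(\mathbb R)\to\int g$ by Theorem 1.1. Scheffé's argument shows that $\nu_n(a_n+\cdot\,)\to g(x)\,dx$ in total variation, and Theorem 1.1 gives the claim.

(ii) By the local limit theorem for densities [11], the density of $S_n$ is $(\sigma\sqrt{2\pi n})^{-1}(e^{-y^2/(2\sigma^2n)}+o(1))$, uniformly in $y$. By (2.4), the law of $M_n$ on $\mathbb R$ also has a density. Apply Theorem 1.2 (i) to intervals of length $\delta_n$, with $\pi_n=\delta_n/\sqrt n$. Since the sequence of intervals is arbitrary, the estimate is uniform in their position and length. Lebesgue's differentiation theorem gives the result.

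(iii) Choose a basis $\omega\in\mathbb R^r$ of the group, and write $S_1=\alpha+\omega\cdot Z$ with $Z\in\mathbb Z^r$. Let $\Sigma$ be the covariance matrix of $Z$. By the local limit theorem in $\mathbb Z^r$, the atoms of $S_n$ are at most $(1+o(1))(2\pi n)^{-r/2}(\det\Sigma)^{-1/2}$. This bound is asymptotically attained at lattice points within $o(\sqrt n)$ of $n\mathbf EZ$.

As $d=0$, the group $\omega\cdot\mathbb Z^r$ is dense. So for every $x$, such lattice points give values of $S_n$ arbitrarily close to $a_n+x$. For large $x_0$, Theorem 1.2 (i) with $\pi_n=n^{-r/2}$ yields
$$\tau_n':=\max_{y\le a_n+x_0}\mathbf P(M_n=y)\sim\frac{\sigma\max g}{(2\pi n)^{(r-1)/2}\sqrt{\det\Sigma}} .\tag{5.2}$$

Let $\tau_n:=\max_{y\in\mathbb R}\mathbf P(M_n=y)$. Let $\phi$ be the generating function of the number of children, which is finite here, and let $v$ be the largest possible displacement. For $y>a_n+x_0$, conditioning on the first generation gives
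$$\mathbf P(M_n=y)\le\tau_{n-1}\,\phi'\big(\mathbf P(M_{n-1}\ge a_n+x_0-v)\big).$$
For large $x_0$ and $n$, the argument of $\phi'$ is close to the extinction probability, where $\phi'<1$. Thus $\tau_n'\le\tau_n\le\max(\tau_n',(1-c)\tau_{n-1})$. With (5.2), this implies $\tau_n\sim\tau_n'$. □
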